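\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the minimax rates for Wasserstein deconvolution with supersmooth errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dedecker and Michel showed that a probability measure on $\R^d$, observed through an additive supersmooth noise of order $\beta$, can be estimated in the Wasserstein metric $W_p$ at the rate $(\log n)^{-1/\beta}$, and no faster. We give a short and self-contained proof. The lower bound compares two measures built from the densities $k(x)(1\pm\sin Tx)$. The upper bound follows from a pointwise estimate for a kernel estimator restricted to a ball. Both arguments need fewer assumptions than the original ones.
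\end{abstract}

\section{Introduction}

Consider the convolution model
\begin{equation}\label{model}
Y_i=X_i+\eps_i,\qquad i=1,\dots,n,
\end{equation}
in which all the vectors $X_i,\eps_i\in\R^d$ are independent and only the $Y_i$ are observed. The $\eps_i$ have a known law $\mu_\eps$, and the law $\mu$ of the $X_i$ is to be estimated. The error is measured by the Wasserstein distance of order $p\ge1$,
$$
W_p(\mu,\nu)=\inf_\pi\Big(\int\|x-y\|^p\,\pi(dx,dy)\Big)^{1/p},
$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$, and $\|\cdot\|$ is the Euclidean norm.

Upper bounds for $W_2$ were obtained in \cite{CCDM11}, and Dedecker and Michel \cite{DM13} then found the minimax rate for supersmooth errors, for every $p$ and $d$. Their lower bound adapts Fan's method \cite{Fan91,Fan93}. It uses a growing hypercube of densities, a reduction to distribution functions, and a $\chi^2$ estimate that rests on several tail lemmas. The same scheme is followed for ordinary smooth errors in \cite{DFM15,RS24}. Their upper bound integrates the standard deviation of a kernel estimator over the whole space, which calls for weighted Plancherel estimates and for derivatives of $1/\mu_\eps^*$. Such derivatives are also required in the one-dimensional results of \cite{DFM15,DuM24}.

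The purpose of this note is to remove these steps. Since the rate is logarithmic, we can afford to lose powers of $n$: this only changes the constant in the cut-off frequency $T\asymp(\log n)^{1/\beta}$. In both halves of the proof we therefore bound an integral crudely, by a uniform estimate on a ball of polynomial radius and by Markov's inequality outside. For the lower bound, we also make the perturbation oscillate over the whole density. Two hypotheses are then enough, and a single sine function shows that they are far apart.

The tools have the following origins. The two-point method is Le Cam's (see \cite{Tsy09}). High-frequency perturbations have been used in density deconvolution since \cite{CH88,Fan91}, and modulated band-limited densities appear in \cite{Mei09}. Two-point arguments with oscillating curves are used in \cite{GPVW12} for the Hausdorff loss, and in \cite{CGL23} for the Wasserstein loss with unknown noise and compactly supported signal. For Gaussian noise, hard pairs can also be built by moment matching and Gauss quadrature \cite{WY20}. Our upper bound starts, as in \cite{CCDM11,DM13}, by smoothing $\mu$ and comparing $W_p$ with a weighted total variation. Splitting at a ball is the device behind Nguyen's inversion inequality \cite[Theorem 2]{Ngu13}, which is the closest earlier argument. That inequality compares two mixture densities, so one must still construct a mixing measure whose mixture fits the data. We work directly with the empirical characteristic function and avoid this step.

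We write $\nu^*(t)=\int e^{i\langle t,x\rangle}\nu(dx)$ for the Fourier transform, $\star$ for convolution, and $\|\nu\|_1$ for the total mass of $|\nu|$. An integrable function is identified with the measure that it defines. For an invertible matrix $A$, let $\mathcal D_A(M,p,a)$ be the class of laws $\mu$ such that
\begin{equation}\label{class}
\max_{1\le j\le d}\E_\mu\Big[\big(1+|(AX_1)_j|^{2p+a}\big)\prod_{\ell\ne j}\big(1+|(AX_1)_\ell|^a\big)\Big]\le M .
\end{equation}
The symbol $\E_\mu$ denotes expectation in the model (\ref{model}), and $C$ is a positive constant that may change from line to line but depends neither on $n$ nor on $\mu$. For Gaussian errors, the result reads as follows.

\begin{thm}[Dedecker and Michel]\label{main}
Let $\eps_1$ be Gaussian with a nonzero, possibly singular, covariance matrix, and let $A$ be an invertible matrix for which $A\eps_1$ has independent coordinates. Fix $M>1$, $p\ge1$ and $a>1$.
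\begin{enumerate}
\item There is $c>0$ such that every sequence of estimators $\tilde\mu_n$ satisfies
$$
\liminf_{n\to\infty}\ (\log n)^{p/2}\sup_{\mu\in\mathcal D_A(M,p,a)}\E_\mu W_p^p(\tilde\mu_n,\mu)\ge c .
$$
\item There are explicit estimators $\hat\mu_n$ for which
$$
\sup_{n\ge1}\ (\log n)^{p/2}\sup_{\mu\in\mathcal D_A(M,p,a)}\E_\mu W_p^p(\hat\mu_n,\mu)<\infty .
$$
\end{enumerate}
\end{thm}

The statement in \cite{DM13} reads $M>0$, and the lower bound is proved there for large $M$. When $M\le1$ the class contains no law other than $\delta_0$, so the first item fails and the second is trivial. Thus $M>1$ is the full range.

Sections \ref{sec:lower} and \ref{sec:upper} establish the two bounds for general supersmooth errors, and Theorem \ref{main} is deduced in Section \ref{sec:ex}. Section \ref{sec:disc} contains two comments. Appendix \ref{app:dist} proves the elementary transport inequality that we use. Appendix \ref{app:aux}, on which the theorems do not depend, treats the particular estimator of \cite{DM13}.

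\section{Lower bounds}\label{sec:lower}

\subsection{Main result}

\begin{thm}\label{lower}
Fix $M>1$, $p\ge1$ and $a>1$. Suppose that $A\eps_1$ has independent coordinates, and that one of them, $\eta=(A\eps_1)_{j_0}$, has a density $g$ with
\begin{equation}\label{L}
|g^*(t)|\le C_0\,e^{-c_0|t|^\beta}\quad(t\in\R),\qquad \E|\eta|^\delta<\infty,
\end{equation}
for some positive $C_0,c_0,\beta,\delta$. Then
$$
\liminf_{n\to\infty}\ (\log n)^{p/\beta}\ \inf_{\tilde\mu_n}\ \sup_{\mu\in\mathcal D_A(M,p,a)}\E_\mu W_p^p(\tilde\mu_n,\mu)>0 .
$$
\end{thm}

The hypotheses of \cite[Theorem 2]{DM13} imply (\ref{L}). The polynomial factor allowed there in the bound on $g^*$ is absorbed by decreasing $c_0$. The tail condition imposed there is $P(|\eta-t|\le|t|^{\kappa_1})=O(|t|^{-\kappa_2})$, with $0<\kappa_1<1<\kappa_2$. Summing over integers $t$, it gives $\E|\eta|^\delta<\infty$ for $0<\delta<\kappa_2-1$. The further condition linking $\kappa_1,\kappa_2,p$ and $a$ is not needed.

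One kernel serves for both bounds. Take a nonzero, real, even, smooth function $\psi$ supported in $[-1/2,1/2]$, and let $k$ be $(\psi^*)^2$ divided by its integral. Then $k$ is a Schwartz function and $k^*$ is a multiple of $\psi\star\psi$. Hence
\begin{center}
\emph{$k$ is an even probability density, all its moments are finite, and $k^*=0$ outside $[-1,1]$.}
\end{center}

\subsection{Proof of Theorem \ref{lower}}

\noindent{\bf Two measures.}
For $T\ge1$ and $\lambda\in(0,1]$, put
$$
s(x)=k(x)\sin(Tx),\qquad \nu_\pm=(1-\lambda)\delta_0+\lambda\,(k\pm s).
$$
These are probability measures on $\R$, because $s$ is odd and $|s|\le k$. Let $\mu_\pm$ be the law of $X_1$ when $(AX_1)_{j_0}$ has law $\nu_\pm$ and the other coordinates of $AX_1$ are zero. The left side of (\ref{class}) is then at most $1+2\lambda\int(|x|^a+|x|^{2p+a})k(x)\,dx$. We fix $\lambda$, independently of $T$, so that this is at most $M$.

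\medskip
\noindent{\bf The signals are far apart.}
The function $z\mapsto T^{-1}\sin(T(Az)_{j_0})$ is Lipschitz, with constant at most the operator norm $\|A\|$. Integrating it against $\mu_+-\mu_-$ gives
\begin{equation}\label{far}
\|A\|\,W_1(\mu_+,\mu_-)\ge\frac{2\lambda}{T}\int k(x)\sin^2(Tx)\,dx=\frac\lambda T\big(1-k^*(2T)\big)=\frac\lambda T .
\end{equation}

\medskip
\noindent{\bf The observations are close.}
Let $P_\pm=\mu_\pm\star\mu_\eps$. Under $P_\pm$, the coordinates of $AY_1$ are independent. The one with index $j_0$ has law $\nu_\pm\star g$, and the laws of the others do not depend on the sign. Therefore $\|P_+-P_-\|_1=2\lambda\|s\star g\|_1$.

The function $s^*(t)=(k^*(t+T)-k^*(t-T))/(2i)$ vanishes for $|t|<T-1$, and $\int|s^*|\le2$. By Fourier inversion, $|s\star g|\le C_0e^{-c_0(T-1)^\beta}$ everywhere. Also $|s\star g|\le k\star g$, a fixed density with a finite moment of order $\delta$. Using the first bound on $[-R,R]$ and the second outside, we get
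\begin{equation}\label{close}
\|s\star g\|_1\le 2C_0R\,e^{-c_0(T-1)^\beta}+CR^{-\delta}.
\end{equation}
Choose $R=n^{2/\delta}$, and define $T$ by $c_0(T-1)^\beta=(2+2/\delta)\log n$. Both terms are $O(n^{-2})$, so that
$$
\|P_+^{\otimes n}-P_-^{\otimes n}\|_1\le n\,\|P_+-P_-\|_1\longrightarrow0 .
$$

\medskip
\noindent{\bf Conclusion.}
For large $n$, the measure $Q=\min(P_+^{\otimes n},P_-^{\otimes n})$ thus has mass at least $1/2$. By the triangle inequality and (\ref{far}), every estimator satisfies
$$
\sum_\pm\E_{\mu_\pm}W_1(\tilde\mu_n,\mu_\pm)\ge\int\big(W_1(\tilde\mu_n,\mu_+)+W_1(\tilde\mu_n,\mu_-)\big)\,dQ\ge\frac{\lambda}{2\|A\|T}.
$$
Since $\E W_p^p\ge(\E W_1)^p$ and $T\le C(\log n)^{1/\beta}$, the theorem follows. \qed

\medskip
The coordinates of $AX_1$ are independent under $\mu_\pm$. The last display therefore also proves \cite[Theorem 3]{DM13}, the lower bound for $W_1$ over the laws in $\mathcal D_A(M,p,a)$ with this property.

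\section{Upper bounds}\label{sec:upper}

\subsection{The estimator}\label{sec:est}

In this section the only assumption on the noise is that, for some positive $c_1,b,\beta$,
\begin{equation}\label{U}
|\mu_\eps^*(t)|\ge c_1\exp\big(-b\max_j|t_j|^\beta\big)\qquad(t\in\R^d).
\end{equation}
For $n\ge2$, set
$$
T=\Big(\frac{\log n}{4b}\Big)^{1/\beta},\qquad R=n^{1/(8(p+d))},\qquad B=\{x:\|x\|\le R\}.
$$
Let $K(x)=\prod_jk(x_j)$ and $\varphi_n(t)=n^{-1}\sum_{\ell=1}^ne^{i\langle t,Y_\ell\rangle}$. The usual deconvolution kernel estimator \cite{CH88} is the real-valued function
\begin{equation}\label{fhat}
\hat f(x)=\frac1{(2\pi)^d}\int_{[-T,T]^d}e^{-i\langle t,x\rangle}K^*(t/T)\,\frac{\varphi_n(t)}{\mu_\eps^*(t)}\,dt .
\end{equation}
We keep its positive part on $B$ and normalize:
$$
u=\max(\hat f,0)\,\mathbf 1_B,\qquad m=\int u,\qquad \hat\mu_n=u/m .
$$
If $m=0$, or if $n=1$, we take $\hat\mu_n=\delta_0$.

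\begin{thm}\label{upper}
Assume (\ref{U}), and fix $1\le p<q$ and $L>0$. For all $n\ge2$ and all $\mu$ with $\int\|x\|^q\mu(dx)\le L$,
$$
\E_\mu W_p^p(\hat\mu_n,\mu)\le C(\log n)^{-p/\beta}.
$$
\end{thm}

Condition (\ref{class}) gives $\E_\mu|(AX_1)_j|^{2p+a}\le M$ for every $j$. The theorem therefore applies to $\mathcal D_A(M,p,a)$, with $q=2p+a$.

\subsection{Proof of Theorem \ref{upper}}

\noindent{\bf Smoothing.}
Let $V$ have density $K$ and be independent of $X_1$, and let $f$ be the density of $X_1+V/T$. Since $T$ is bounded away from zero,
\begin{equation}\label{bias}
W_p^p(f,\mu)\le T^{-p}\,\E\|V\|^p,\qquad \int\|x\|^qf(x)\,dx\le C .
\end{equation}

\medskip
\noindent{\bf Pointwise error.}
If $\varphi_n$ is replaced in (\ref{fhat}) by its mean $\mu^*\mu_\eps^*$, we obtain the inversion formula for $f$. Moreover $\varphi_n(t)$ has variance at most $1/n$, and $|K^*|\le1$. Hence, for every $x$,
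\begin{equation}\label{point}
\E_\mu|\hat f(x)-f(x)|\le CT^de^{bT^\beta}n^{-1/2}=CT^dn^{-1/4}.
\end{equation}

\medskip
\noindent{\bf Transport.}
We have $u=m\hat\mu_n$, so $\|\hat\mu_n-u\|_1=|1-m|\le\|u-f\|_1$. As $f\ge0$, it follows that
$$
\|\hat\mu_n-f\|_1\le2\|u-f\|_1\le2\int_B|\hat f-f|+2\int_{B^c}f .
$$
The measure $\hat\mu_n$ is carried by $B$. Lemma \ref{tv} of Appendix \ref{app:dist} and Markov's inequality give
$$
2^{1-p}\,W_p^p(\hat\mu_n,f)\le R^p\|\hat\mu_n-f\|_1+\int_{B^c}\|x\|^pf
\le2R^p\int_B|\hat f-f|+3R^{p-q}\int\|x\|^qf .
$$
Taking expectations and using (\ref{bias}) and (\ref{point}), we conclude that
$$
\E_\mu W_p^p(\hat\mu_n,\mu)\le C\big(T^{-p}+R^{p+d}T^dn^{-1/4}+R^{p-q}\big).
$$
The second term in the bracket equals $T^dn^{-1/8}$, and the third is a negative power of $n$. Both are $O(T^{-p})$. \qed

\subsection{Examples of rates of convergence}\label{sec:ex}

\paragraph{Gaussian noise: proof of Theorem \ref{main}.}
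Let $\Sigma\ne0$ be the covariance matrix of $\eps_1$. Some coordinate of $A\eps_1$ is Gaussian with positive variance, and so satisfies (\ref{L}) with $\beta=2$. Since $|\mu_\eps^*(t)|=e^{-\langle t,\Sigma t\rangle/2}$, Condition (\ref{U}) holds with $\beta=2$ as well. Theorems \ref{lower} and \ref{upper} give the two items. \qed

\paragraph{Other supersmooth distributions.}
Suppose that the coordinates of $A\eps_1$ are independent, with characteristic functions $1/r_1,\dots,1/r_d$. The upper bound of \cite[Theorem 4]{DM13} assumes that they have moments of order $2p+a$ and that, for some $c_2,\gamma_2>0$ and $\tilde\beta\ge0$,
\begin{equation}\label{DM}
|r_j^{(\ell)}(t)|\le c_2(1+|t|^{\tilde\beta})\,e^{|t|^\beta/\gamma_2},\qquad 0\le\ell\le\lceil p\rceil+1 .
\end{equation}
With $(e_j)$ the canonical basis, $1/\mu_\eps^*(t)=\prod_jr_j(\langle t,A^{-1}e_j\rangle)$. The case $\ell=0$ of (\ref{DM}) thus already implies (\ref{U}), and hence the rate $(\log n)^{-p/\beta}$. This rate is minimax as soon as one coordinate satisfies (\ref{L}) with the same $\beta$. The other coordinates may be less smooth, for instance Laplace or identically zero.

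Heavy tails are allowed too. If the coordinates of $A\eps_1$ are independent and symmetric $\alpha$-stable, then (\ref{L}) and (\ref{U}) hold with $\beta=\alpha$ and any $\delta\in(0,\alpha)$. The minimax rate is then $(\log n)^{-p/\alpha}$ for every $p\ge1$.

\section{Discussion}\label{sec:disc}

For Gaussian noise, even the splitting in (\ref{close}) can be skipped. Suppose for simplicity that $g$ is the standard normal density, and take $k=g$ in Section \ref{sec:lower}. A classical Gaussian integral gives
$$
s\star g(y)=e^{-T^2/4}\sin(Ty/2)\,(g\star g)(y),\qquad\text{so that}\qquad\|s\star g\|_1\le e^{-T^2/4}.
$$
The right side of (\ref{far}) becomes $\lambda(1-e^{-2T^2})/T$, and $T^2=8\log n$ yields the lower bound.

The condition $q>p$ in Theorem \ref{upper} cannot be weakened to $q=p$. Consider $\delta_0$ and $(1-1/n)\delta_0+\delta_x/n$, where $\|x\|^p=Ln$ and $n\ge2$. Both have $p$-th moment at most $L$, and their $W_p$ distance is $L^{1/p}$. The two laws of the sample share a mass of at least $(1-1/n)^n\ge1/4$. By the two-point argument above, no estimator is uniformly consistent.

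\appendix

\section{A known lemma}\label{app:dist}

The following inequality is \cite[Theorem 6.15]{Vil09}.

\begin{lem}\label{tv}
Any two probability measures $\mu,\nu$ on $\R^d$ satisfy $W_p^p(\mu,\nu)\le2^{p-1}\int\|x\|^p\,d|\mu-\nu|$.
\end{lem}

\begin{proof}
We may assume $\mu\ne\nu$. The measures $(\mu-\nu)^+$ and $(\mu-\nu)^-$ have the same mass $\theta>0$. Leave $\min(\mu,\nu)$ in place, couple the rest by $\theta^{-1}(\mu-\nu)^+\otimes(\mu-\nu)^-$, and use $\|x-y\|^p\le2^{p-1}(\|x\|^p+\|y\|^p)$.
\end{proof}

\section{Auxiliary result: the untruncated estimator}\label{app:aux}

The estimator of \cite{DM13} is not restricted to a ball. Their additional assumptions ensure that it attains the same rate. For completeness we include a condensed form of their argument. We take $A=I_d$. The general case follows by working with the $AY_i$ and mapping the estimator back by $A^{-1}$.

\begin{prop}
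Suppose that $\eps_1$ has independent coordinates, with moments of order $2p+a$, and that (\ref{DM}) holds. In Section \ref{sec:est}, take instead $B=\R^d$, $T^\beta=\gamma_2\log n/(4d)$, and the density $k$ proportional to $(\sin(x/J)/x)^J$, where $J=2\lceil p/2\rceil+2$. Then $\E_\mu W_p^p(\hat\mu_n,\mu)\le C(\log n)^{-p/\beta}$ for all $n\ge2$ and $\mu\in\mathcal D_{I_d}(M,p,a)$.
\end{prop}

\begin{proof}
This kernel has a moment of order $p$, so (\ref{bias}) holds with $q=p$. Its Fourier transform is a B-spline of degree $J-1$ supported in $[-1,1]$, and has bounded weak derivatives up to order $N=\lceil p\rceil+1$. Write $\hat f(x)=n^{-1}\sum_iG(x-Y_i)$, where $G(x)=\prod_jG_j(x_j)$ and $G_j^*(t)=k^*(t/T)r_j(t)$. By Plancherel's identity, the Leibniz rule and (\ref{DM}),
$$
\int(1+|x|)^{2N}G_j(x)^2\,dx\le CT^{2\tilde\beta+1}n^{1/(2d)}.
$$
In particular $G$ is integrable, and $\int\hat f=G^*(0)=1$.

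Let $a'=\min(a,2)$ and $w(x)=(1+\|x\|)^{2p}\prod_j(1+|x_j|)^{a'}$. Then $w(x+y)\le w(x)w(y)$, and $\E_\mu w(X_1)\le C$ by (\ref{class}). Moreover $w(x)\le\prod_j(1+|x_j|)^{2p+a'}$ and $2p+a'\le2N$. It follows that $\E w(\eps_1)<\infty$ and $\int wG^2\le CT^{d(2\tilde\beta+1)}n^{1/2}$. Put $D=\int(1+\|x\|)^p|\hat f-f|$. Since $a'>1$, the Cauchy--Schwarz inequality gives
$$
\E_\mu D^2\le C\int w\operatorname{Var}\hat f\le\frac Cn\,\E_\mu w(X_1)\,\E w(\eps_1)\int wG^2\le CT^{d(2\tilde\beta+1)}n^{-1/2}.
$$
Finally $1\le m\le1+D$, so $|u/m-f|\le|\hat f-f|+Df$. Lemma \ref{tv} yields $W_p^p(\hat\mu_n,f)\le CD$, and (\ref{bias}) completes the proof.
\end{proof}

\begin{thebibliography}{GPVW12}

\bibitem[CCDM11]{CCDM11} C. Caillerie, F. Chazal, J. Dedecker and B. Michel. Deconvolution for the Wasserstein metric and geometric inference. \emph{Electron. J. Stat.} 5 (2011), 1394--1423.

\bibitem[CGL23]{CGL23} J. Capitao-Miniconi, \'E. Gassiat and L. Leh\'ericy. Support and distribution inference from noisy data. arXiv:2304.09452.

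\bibitem[CH88]{CH88} R. J. Carroll and P. Hall. Optimal rates of convergence for deconvolving a density. \emph{J. Amer. Statist. Assoc.} 83 (1988), 1184--1186.

\bibitem[DFM15]{DFM15} J. Dedecker, A. Fischer and B. Michel. Improved rates for Wasserstein deconvolution with ordinary smooth error in dimension one. \emph{Electron. J. Stat.} 9 (2015), 234--265.

\bibitem[DM13]{DM13} J. Dedecker and B. Michel. Minimax rates of convergence for Wasserstein deconvolution with supersmooth errors in any dimension. \emph{J. Multivariate Anal.} 122 (2013), 278--291. arXiv:1302.6103.

\bibitem[DuM24]{DuM24} C. Durot and D. Mukherjee. Minimax optimal rates of convergence in the shuffled regression, unlinked regression, and deconvolution under vanishing noise. arXiv:2404.09306.

\bibitem[Fan91]{Fan91} J. Fan. On the optimal rates of convergence for nonparametric deconvolution problems. \emph{Ann. Statist.} 19 (1991), 1257--1272.

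\bibitem[Fan93]{Fan93} J. Fan. Adaptively local one-dimensional subproblems with application to a deconvolution problem. \emph{Ann. Statist.} 21 (1993), 600--610.

\bibitem[GPVW12]{GPVW12} C. R. Genovese, M. Perone-Pacifico, I. Verdinelli and L. Wasserman. Manifold estimation and singular deconvolution under Hausdorff loss. \emph{Ann. Statist.} 40 (2012), 941--963.

\bibitem[Mei09]{Mei09} A. Meister. \emph{Deconvolution Problems in Nonparametric Statistics}. Springer, 2009.

\bibitem[Ngu13]{Ngu13} X. Nguyen. Convergence of latent mixing measures in finite and infinite mixture models. \emph{Ann. Statist.} 41 (2013), 370--400.

\bibitem[RS24]{RS24} J. Rousseau and C. Scricciolo. Wasserstein convergence in Bayesian and frequentist deconvolution models. \emph{Ann. Statist.} 52 (2024), 1691--1715.

\bibitem[Tsy09]{Tsy09} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

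\bibitem[Vil09]{Vil09} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem[WY20]{WY20} Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48 (2020), 1981--2007.

\end{thebibliography}

\end{document}
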